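\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\sig}{{\sigma}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\vsig}{{\varsigma}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fra}{{\mathfrak a}}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Erd\H os--R\'enyi law in averaging]{The full Erd\H os--R\'enyi law in the averaging setup and its optimal mixing conditions}
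\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60F10, 60G10, 34C29, 37A25}
\keywords{Erd\H os--R\'enyi law, large deviations, averaging, strong mixing, suspension flows}

\begin{abstract}
We find the almost sure limit set of the increments of a slow motion over windows of logarithmic length, at all slow times and without time discretization, in both discrete and continuous time. If the fast motion is superpolynomially $\al$-mixing, or $\phi$- or $\rho$-mixing at any rate, then this functional Erd\H os--R\'enyi law is equivalent to the large deviations principle. Under $\al$-mixing at the rate $n^{-\ka}$ the level of the rate functional which is reached may drop by the factor $\ka/(1+\ka)$, and this factor is optimal for every $\ka$. A monotone bound on the $\al$-mixing coefficients guarantees the law for all processes with large deviations if and only if it is superpolynomial.
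\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

For partial sums $X_n$ of centered independent identically distributed (i.i.d.) random variables with the Cram\'er rate function $I$, Erd\H os and R\'enyi \cite{ER} proved that almost surely (a.s.)
\begin{equation}\label{1.1}
\lim_{n\to\infty}\max_{0\le m\le n}\frac{X_{m+[c\ln n]}-X_m}{c\ln n}=\be,\qquad c=1/I(\be),
\end{equation}
for each $\be>0$ in the interior of the domain of $I$ (see also \cite{Sh}). Borovkov \cite{Bor} gave a functional version, in which the rescaled pieces of the trajectory fill a level set of the rate functional. The law (\ref{1.1}) is known for expanding maps \cite{CC}, exponentially $\psi$-mixing sequences \cite{DK}, some nonuniformly expanding maps \cite{DN} and Young towers with exponential tails \cite{HN}. Versions for nonconventional and iterated sums were obtained in \cite{Ki2} and \cite{Ki3} under exponential $\psi$-mixing.

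The work closest to ours is Kifer's paper \cite{Ki1}. It replaces sums by the slow motions
\begin{equation}\label{1.2}
X^\ve_{n+1}=X^\ve_n+\ve B(X^\ve_n,\xi_n)\quad\mbox{or}\quad
\frac{dX^\ve_s}{ds}=\ve B(X^\ve_s,\xi_s),\qquad X_0^\ve=x_0,
\end{equation}
driven by a stationary process $\xi$. Each slow time $t\in[0,T]$ now has its own rate functional $S_t$ and its own window length $c_t\ln(1/\ve)$. Theorems 2.1 and 2.4 of \cite{Ki1} assume exponential $\al$-mixing and large deviations with a smooth limiting logarithmic moment generating function. They freeze $c_t$ on $N$ subintervals, and let first $\ve\to0$ and then $N\to\infty$. The conclusion is that the increments at time $t$ approach the corresponding level set, and that the level set at time $t=0$ is filled.

We remove the discretization and the second limit, and prove that the level sets are filled at all times. More precisely, the pairs (time, increment) converge in the Hausdorff metric to $\{(t,\gam):S_t(\gam)\le1/c_t\}$. We then determine how much of the hypotheses this full law needs.

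First, exponential mixing can be replaced by superpolynomial $\al$-mixing, or by $\phi$- or $\rho$-mixing without any rate. Under these conditions we identify the upper and lower limit sets with no large deviations assumption at all. It follows that the large deviations principle is necessary as well as sufficient for the law.

Secondly, if $\al(n)=O(n^{-\ka})$, then all curves with $S_t(\gam)\le\frac{\ka}{1+\ka}\cdot\frac1c$ still appear in windows of length $c\ln(1/\ve)$. For every $\ka$ we construct a process, with the large deviations of coin tossing, for which no other curves appear.

Thirdly, for each positive nonincreasing sequence which is not superpolynomially small we construct a $\pm1$-valued process which mixes at least at this rate, has the large deviations of coin tossing, and violates (\ref{1.1}). So superpolynomial decay is the exact condition on the rate.

Several ingredients have earlier sources. The use of separated windows and of approximation by conditional expectations follows \cite{Ki1}. Superpolynomial decay of correlations is known to give logarithm laws for hitting times \cite{Ga}, while polynomial decay gives them with a loss \cite{GP}. A factor of the form $(1+\ka)/\ka$ occurs in a bound of \cite{HN} for windows of polynomial length, where large deviations are polynomial too. Counterexamples assembled from long blocks were used for other purposes in \cite{BS}, \cite{BD} and \cite{HN}.

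Section \ref{sec2} contains the statements. The positive results are proved in Section \ref{sec3} for discrete time and in Section \ref{sec4} for continuous time. The two constructions occupy Section \ref{sec5}, and the Appendix lists some applications.

\section{Preliminaries and main results}\label{sec2}

Throughout, $\xi$ is a stationary ergodic process on $(\Om,\cF,P)$ with values in a Polish space $M$, and $B:\bbR^d\times M\to\bbR^d$ is a Borel map with
\begin{equation}\label{2.1}
|B(x,y)|\le L,\qquad |B(x,y)-B(z,y)|\le L|x-z|.
\end{equation}
In discrete time we put $\xi_s=\xi_{[s]}$ and interpolate $X^\ve$ linearly. Let $\bar B(x)=EB(x,\xi_0)$, let $\bar Z$ solve $d\bar Z_t/dt=\bar B(\bar Z_t)$ with $\bar Z_0=x_0$, and set $G_t(y)=B(\bar Z_t,y)-\bar B(\bar Z_t)$. Fix $T>0$. For $t\in[0,T]$, $c,r>0$, $s\ge0$, $0<\ve<1$ and $u\in[0,1]$ define
\begin{gather*}
V^\ve_{t,c}(u)=\frac{X^\ve_{t/\ve+uc\ln(1/\ve)}-X^\ve_{t/\ve}}{\ve c\ln(1/\ve)}-u\bar B(\bar Z_t),\\
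Y^s_{t,r}(u)=\frac1r\int_s^{s+ru}G_t(\xi_v)dv,\qquad Y_{t,r}=Y^0_{t,r}.
\end{gather*}
These curves belong to the space $K$ of $2L$-Lipschitz maps $\gam:[0,1]\to\bbR^d$ with $\gam(0)=0$, which is compact in the uniform metric $\rho$. We give $[0,T]\times K$ the metric $|t-t'|+\rho(\gam,\gam')$, and write $H$ for the Hausdorff distance in either space. Our object is the random set
\[
\cW^\ve_c=\{(t,V^\ve_{t,c}):\,0\le t\le T\}.
\]
Its upper and lower limits are
\[
\Ls\cW^\ve_c=\{z:\liminf_{\ve\to0}{\rm dist}(z,\cW^\ve_c)=0\},\quad
\Li\cW^\ve_c=\{z:\lim_{\ve\to0}{\rm dist}(z,\cW^\ve_c)=0\}.
\]
By compactness, $\cW^\ve_c$ converges with respect to $H$ if and only if these two sets coincide, and then they are its limit.

Put $p_{t,r}(\gam,\del)=P\{\rho(Y_{t,r},\gam)<\del\}$ and, with $r$ running through the integers,
\[
S^-_t(\gam)=\sup_{\del>0}\liminf_{r\to\infty}\frac{-\ln p_{t,r}(\gam,\del)}r,\qquad
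S^+_t(\gam)=\sup_{\del>0}\limsup_{r\to\infty}\frac{-\ln p_{t,r}(\gam,\del)}r.
\]
Let $\Gam^\pm(a)=\{(t,\gam)\in[0,T]\times K:S^\pm_t(\gam)\le a\}$. Since $K$ is compact, $Y_{t,r}$ satisfies the large deviations principle (LDP) if and only if $S^-_t=S^+_t$, and then this common value is the lower semicontinuous rate functional $S_t$ (see \cite[Theorems 4.1.11 and 4.1.18]{DZ}). In that case we write $\Phi_t(a)=\{\gam\in K:S_t(\gam)\le a\}$. A sufficient condition, which is assumed in \cite{Ki1}, is that
\begin{equation}\label{2.2}
\lim_{r\to\infty}\frac1r\ln E\exp\Big(r\int_0^1(g(u),G_t(\xi_{ru}))du\Big)=\int_0^1\Pi_t(g(u))du
\end{equation}
for all continuous $g:[0,1]\to\bbR^d$, with $\Pi_t$ convex and twice differentiable. It gives the LDP with $S_t(\gam)=\int_0^1I_t(\dot\gam(u))du$, where $I_t$ is the Legendre transform of $\Pi_t$ (see \cite[Section 7.4]{FW}).

Dependence is measured through $\sig$-algebras $\cF_{m,n}\subset\cF$, $-\infty\le m\le n\le\infty$, which increase with the interval $[m,n]$. We suppose that there are numbers $\al(n),\la(n)\in[0,1]$ with $\la(n)\to0$ such that
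\begin{equation}\label{2.3}
|P(A\cap A')-P(A)P(A')|\le\al(n)+\la(n)\big(P(A)+P(A')\big)
\end{equation}
whenever $A\in\cF_{-\infty,k}$, $A'\in\cF_{k+n,\infty}$, $k\ge0$ and $n\ge1$. This is a variant of the two-part mixing condition of \cite{BP}. The case $\la\equiv0$ is that of $\al$-mixing coefficients. For $\psi$-, $\phi$- or $\rho$-mixing (maximal correlation) families one can take $\al\equiv0$, whatever the rate (see \cite{Bra} for these notions). In discrete time set
\begin{equation}\label{2.4}
\zeta(n)=\sup_{x,k}E\big|B(x,\xi_k)-E(B(x,\xi_k)|\cF_{k-n,k+n})\big|.
\end{equation}
The only parameter which matters is
\begin{equation}\label{2.5}
\ka=\liminf_{n\to\infty}\frac{-\ln(\al(n)+\zeta(n))}{\ln n}\in[0,\infty].
\end{equation}
We write $\bar\ka=\ka/(1+\ka)$, with $\bar\ka=1$ if $\ka=\infty$.

\begin{theorem}\label{thm2.1}
In the discrete time case assume (\ref{2.1}), (\ref{2.3}) and $\ka>0$. Then a.s., for all $c>0$ simultaneously,
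\begin{equation}\label{2.6}
\Gam^-(\bar\ka/c)\subset\Ls\cW^\ve_c\subset\Gam^-(1/c),\qquad
\Gam^+(\bar\ka/c)\subset\Li\cW^\ve_c\subset\Gam^+(1/c).
\end{equation}
\end{theorem}

If $\ka=\infty$, then all four inclusions are equalities. This yields the full law together with its converse.

\begin{corollary}\label{cor2.2}
Let $\ka=\infty$. The sets $\cW^\ve_c$ converge a.s. with respect to $H$ for all $c>0$ if and only if $Y_{t,r}$ satisfies the LDP for every $t\in[0,T]$. In this case the following holds a.s. For every function $c_t$ bounded away from $0$ and $\infty$,
\begin{equation}\label{2.7}
\lim_{\ve\to0}\sup_{0\le t\le T}\rho\big(V^\ve_{t,c_t},\Phi_t(1/c_t)\big)=0,
\end{equation}
and for every nondegenerate closed interval $J\subset[0,T]$ on which $c_t$ is continuous,
\begin{equation}\label{2.8}
\lim_{\ve\to0}H\big(\{(t,V^\ve_{t,c_t}):t\in J\},\,\{(t,\gam):t\in J,\ S_t(\gam)\le1/c_t\}\big)=0.
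\end{equation}
\end{corollary}

\begin{corollary}\label{cor2.3}
Let $d=1$, $\ka=\infty$ and assume (\ref{2.2}). Suppose that for every $t\in[0,T]$ the number $\be>0$ is interior to $\{I_t<\infty\}$ and $I_t(\be)>0$. Then, with $c_t=1/I_t(\be)$,
\[
\lim_{\ve\to0}\sup_{0\le t\le T}V^\ve_{t,c_t}(1)=\be\quad\mbox{a.s.}
\]
\end{corollary}

The hypotheses of \cite[Theorem 2.1]{Ki1} imply the LDP and $\ka=\infty$. Its conclusions follow by applying (\ref{2.7}) to the step function $c_{[Nt/T]T/N}$, applying (\ref{2.8}) to $J=[0,T/2N]$, and using Lemma \ref{lem3.1} below.

In continuous time we work with suspensions, as in \cite{Ki1}, so that $\xi$ itself need not be mixing. Let $\xi_s=\xi_0\circ\vartheta^s$ for a measurable ergodic $P$-preserving semiflow $\vartheta^s$. Suppose that we have a set $\hat\Om\subset\Om$, a constant $D\ge1$, and measurable maps $\varphi:\Om\to\hat\Om$, $\vsig:\hat\Om\to[D^{-1},D]$ and $\theta:\hat\Om\to\hat\Om$ such that
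\begin{equation}\label{2.9}
\theta\hat\om=\vartheta^{\vsig(\hat\om)}\hat\om\quad\mbox{and}\quad
\om\in\{\vartheta^s\varphi(\om):0\le s\le D\}
\end{equation}
for all $\hat\om\in\hat\Om$ and $\om\in\Om$. Let $Q$ be a $\theta$-invariant probability on $\hat\Om$ with
\begin{equation}\label{2.10}
P(\varphi^{-1}A)\le DQ(A)\quad\mbox{for all measurable }A\subset\hat\Om.
\end{equation}
The $\sig$-algebras $\cF_{m,n}$ now live on $\hat\Om$, and (\ref{2.3}) refers to $Q$. We define $\zeta(n)$ by (\ref{2.4}), with expectations with respect to $Q$ and with $B(x,\xi_k)$ replaced by the vector $(\int_0^{\vsig}B(x,\xi_v)dv,\,\vsig)\circ\theta^k$. The exponent $\ka$ is still given by (\ref{2.5}).

\begin{theorem}\label{thm2.4}
In the continuous time case assume (\ref{2.1}), (\ref{2.3}), (\ref{2.9}), (\ref{2.10}) and $\ka>0$. Then a.s. (\ref{2.6}) holds for all $c>0$. Corollaries \ref{cor2.2} and \ref{cor2.3} are valid in this setting too.
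\end{theorem}

Unlike \cite[Theorem 2.4]{Ki1}, this needs no large deviations bound for the roof function $\vsig$.

We turn to optimality. In the next two theorems time is discrete, $d=1$, $M=[-1,1]$ and $B(x,y)=y$, so that (\ref{1.2}) reduces to ordinary sums. We take $\cF_{m,n}=\sig\{\xi_k:m\le k\le n\}$ and let $\al(n)$ be the usual strong mixing coefficients, so that $\la\equiv\zeta\equiv0$. Put
\[
I(v)=\tfrac{1+v}2\ln(1+v)+\tfrac{1-v}2\ln(1-v)\ \mbox{ for }|v|\le1,\qquad I(v)=\infty\ \mbox{ for }|v|>1.
\]
Let $S(\gam)=\int_0^1I(\dot\gam(u))du$ and $\Phi(a)=\{S\le a\}$. We say that $\xi$ \emph{has the large deviations of coin tossing} if $E\xi_0=0$ and the LDP holds with $S_t\equiv S$. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, applied to the continuous functional $\gam\mapsto\int g\,d\gam$ on $K$, such a process satisfies (\ref{2.2}) with $\Pi_t=\ln\cosh$. So it meets every hypothesis of \cite{Ki1} except, possibly, the mixing rate.

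\begin{theorem}\label{thm2.5}
For each $\ka\in[0,\infty)$ there is a stationary process with the large deviations of coin tossing such that $\al(n)\to0$, $\al(n)=O(n^{-\ka})$ and a.s., for all $c>0$,
\[
\lim_{\ve\to0}H\big(\cW^\ve_c,\,[0,T]\times\Phi(\bar\ka/c)\big)=0.
\]
\end{theorem}

Thus $\bar\ka$ cannot be increased in (\ref{2.6}). For $\ka=0$ all increments tend to zero, so mixing and large deviations alone guarantee no nontrivial limit.

\begin{theorem}\label{thm2.6}
Let $\fra(n)$, $n\ge1$, be positive and nonincreasing. The following are equivalent.
\begin{itemize}
\item[(i)] $\fra(n)=O(n^{-k})$ for every $k$.
\item[(ii)] For every stationary ergodic $\pm1$-valued process with the large deviations of coin tossing and with $\al(n)\le\fra(n)$ for all $n\ge1$, and for every $c>0$, the sets $\cW^\ve_c$ converge a.s. to $[0,T]\times\Phi(1/c)$.
\end{itemize}
If (i) fails, then already the scalar law (\ref{1.1}) fails for one of these processes.
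\end{theorem}

\section{Discrete time case}\label{sec3}

Sections \ref{sub3.1} and \ref{sub3.2} use no mixing and apply equally to continuous time.

\subsection{Basic estimates}\label{sub3.1}
By (\ref{2.1}), $|G_t|\le2L$ and $|G_t-G_{t'}|\le2L^2|t-t'|$. If $f$ is $2L$-Lipschitz, $f(0)=0$ and $r'<r$, then
\[
|f(ru)/r-f(r'u)/r'|\le4L(1-r'/r)\le 4L\ln(r/r'),\qquad u\in[0,1].
\]
Consequently,
\begin{gather}
\rho(Y^s_{t,r},Y^{s'}_{t',r'})\le2L^2|t-t'|+4L|s-s'|/r+4L|\ln(r/r')|,\label{3.1}\\
\rho(V^\ve_{t,c},V^\ve_{t,c'})\le4L|\ln(c/c')|.\label{3.2}
\end{gather}

We recall the proof of the averaging principle. Let
\[
A_\ve=\sup_{t\le T}\Big|\ve\int_0^{t/\ve}G_{\ve v}(\xi_v)dv\Big|.
\]
Freezing the index of $G$ on each of $k$ equal parts of $[0,T]$ changes $A_\ve$ by at most $2L^2T^2/k$. After freezing, it tends to zero a.s. by the ergodic theorem. Hence $A_\ve\to0$ a.s. Gronwall's inequality gives $|X^\ve_{t/\ve}-\bar Z_t|\le e^{LT}(A_\ve+\ve L^2T)$ for $t\le T$. Within one window $X^\ve$ moves by $O(\ve\ln(1/\ve))$. Therefore a.s., for all $c>0$,
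\begin{equation}\label{3.3}
\lim_{\ve\to0}\sup_{0\le t\le T}\rho\big(V^\ve_{t,c},Y^{t/\ve}_{t,c\ln(1/\ve)}\big)=0.
\end{equation}

The discretization in \cite{Ki1} was introduced because $S_t$ is only semicontinuous in $t$. Its level sets, however, are always Lipschitz continuous.

\begin{lemma}\label{lem3.1}
If the LDP holds at $t$ and $t'$, then for all $a,a'>0$,
\[
H(\Phi_t(a),\Phi_{t'}(a'))\le2L^2|t-t'|+4L|\ln(a/a')|.
\]
\end{lemma}
\begin{proof}
Denote the right hand side by $\Delta$. Let $\gam\in\Phi_t(a)$, $\del>0$ and $r'=[ra/a']$. By (\ref{3.1}), for large $r$,
\[
P\{\rho(Y_{t',r'},\gam)\le\Delta+2\del\}\ge p_{t,r}(\gam,\del)\ge e^{-ar-o(r)}=e^{-a'r'-o(r')}.
\]
By the large deviations upper bound, the compact set $\Phi_{t'}(a')$ meets the closed ball of radius $\Delta+2\del$ about $\gam$. Let $\del\to0$ and use symmetry.
\end{proof}

\subsection{The upper bound}\label{sub3.2}
Fix $t,\gam$, $\del>0$ and $0<a<a'$. The following holds a.s.
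\begin{itemize}
\item[(U)] For all large integers $r$ such that $p_{t,r}(\gam,2\del)\le e^{-a'r}$, we have $\rho(Y^s_{t,r},\gam)\ge\del$ for every $s\in[0,e^{ar}]$.
\end{itemize}
Indeed, by (\ref{3.1}) a violation at a large $r$ gives an integer $s\le e^{ar}$ with $\rho(Y^s_{t,r},\gam)<2\del$. By stationarity this has probability at most $2e^{(a-a')r}$, and the Borel--Cantelli lemma applies.

Fix a countable dense subset of $[0,T]\times K$. We work on the event of probability one where (\ref{3.3}) holds, and where (U) holds for all points of this subset and all rational $\del,a,a'$.

Let $c>0$ and $(t,\gam)$ be arbitrary with $S^-_t(\gam)>1/c$ (respectively, $S^+_t(\gam)>1/c$). There are rational $\del>0$ and $a'>a>1/c$ such that
\[
\cR=\{r:p_{t,r}(\gam,5\del)\le e^{-a'r}\}
\]
contains all large integers (respectively, infinitely many integers). Take $(t',\gam')$ in the dense subset with
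\begin{equation}\label{3.4}
2L^2|t-t'|+\rho(\gam,\gam')<\del.
\end{equation}
Then $p_{t',r}(\gam',4\del)\le p_{t,r}(\gam,5\del)$. For large $r\in\cR$ and all $s\le e^{ar}$, (U) gives $\rho(Y^s_{t',r},\gam')\ge2\del$, and so $\rho(Y^s_{t,r},\gam)\ge\del$.

Let $\ve\to0$ in such a way that $r=[c\ln(1/\ve)]\in\cR$. Eventually $T/\ve\le e^{ar}$. By (\ref{3.1}) and (\ref{3.3}), uniformly in $\tau\in[0,T]$,
\[
\rho(V^\ve_{\tau,c},\gam)+2L^2|\tau-t|\ge\del-o(1).
\]
Hence $(t,\gam)\notin\Ls\cW^\ve_c$ (respectively, $(t,\gam)\notin\Li\cW^\ve_c$). This proves the two right hand inclusions in (\ref{2.6}).

\subsection{The lower bound}\label{sub3.3}
The main step is a waiting time estimate. Its proof shows that doubling the number of separated trials almost doubles the odds of a success.

\begin{lemma}\label{lem3.2}
Assume (\ref{2.3}), and let $C\ge1$ and $0<a'<\bar\ka a$. Let $U_j$, $j\ge0$, be a stationary sequence with values in a compact convex subset $\cU$ of a Euclidean space, such that $E|U_j-E(U_j|\cF_{j-n,j+n})|\le C\zeta(n)$ for all $j,n$. For each integer $r\ge1$ let $m=m(r)\le Cr$, and let $h=h^{(r)}:\cU^m\to[0,1]$ be $C$-Lipschitz in each variable. Put $h_j=h(U_j,\dots,U_{j+m-1})$.

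Then a.s., for all large $r$ such that $Eh_0\ge C^{-1}e^{-a'r}$, any $[r^{-2}e^{ar}]$ consecutive integers in $[0,r^2e^{ar}]$ include a $j$ with $h_j>0$.
\end{lemma}
\begin{proof}
Since $a'(1+1/\ka)<a$, we can choose positive $b,\nu,\eta,\sig$ with
\begin{equation}\label{3.5}
a'+2\sig<(1-\eta)b,\qquad b<\ka\nu,\qquad b+\nu<a.
\end{equation}
Consider a large $r$ with $Eh_0\ge C^{-1}e^{-a'r}$. Set $n=[e^{\nu r}]\ge m$ and $k_0=[br/\ln2]$, and define
\[
F_k=\prod_{0\le i<2^k}(1-h_{4ni}),\qquad\tilde F_k=\prod_{2^k\le i<2^{k+1}}(1-h_{4ni}).
\]
Let $f_k=EF_k=E\tilde F_k$ and $q_k=1-f_k$. Then $f_{k+1}-f_k^2=\Cov(F_k,\tilde F_k)$.

Replace each $U_j$ by $E(U_j|\cF_{j-n,j+n})$, and call the resulting products $F'_k$ and $\tilde F'_k$. Each product changes in $L^1$ by at most $e_k=2^kC^3r\zeta(n)$. With $l=4n2^k-2n$, the new products are measurable with respect to $\cF_{-\infty,l}$ and $\cF_{l+n,\infty}$, respectively. Integrating (\ref{2.3}) over their level sets gives
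\[
|\Cov(F'_k,\tilde F'_k)|\le\al(n)+\la(n)(EF'_k+E\tilde F'_k).
\]
The same bound applies to $1-F'_k$ and $1-\tilde F'_k$, which have the same covariance. Since $b<\ka\nu$, we obtain for large $r$ and all $k$ that
\begin{equation}\label{3.6}
\begin{split}
f_{k+1}-f_k^2&\le\al(n)+2\la(n)\min(f_k,q_k)+6e_k\\
&\le4\la(n)f_kq_k+2^ke^{-br}.
\end{split}
\end{equation}

We claim that $f_{k_0}\le e^{-\sig r}$ if $r$ is large. Suppose not. Then $f_k>e^{-\sig r}$ for all $k\le k_0$, and we show by induction that
\begin{equation}\label{3.7}
q_k/f_k\ge C^{-1}2^{(1-\eta)k}e^{-a'r},\qquad0\le k\le k_0.
\end{equation}
This is true for $k=0$, because $q_0=Eh_0$. If it is true for some $k<k_0$, then
\[
\frac{2^ke^{-br}}{f_kq_k}\le C2^{\eta k}e^{(a'+2\sig-b)r}\le Ce^{(a'+2\sig-(1-\eta)b)r},
\]
and the last expression tends to zero by (\ref{3.5}). Put $\mu=2^{1-\eta}-1\in(0,1)$. For $r$ beyond a threshold which does not depend on $k$, (\ref{3.6}) now gives $f_{k+1}\le f_k^2+(1-\mu)f_kq_k$. In other words,
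\[
f_{k+1}\le f_k(1-\mu q_k)\quad\mbox{and}\quad q_{k+1}\ge q_k(1+\mu-\mu q_k).
\]
Hence $q_{k+1}/f_{k+1}\ge(1+\mu)q_k/f_k$, which completes the induction. For $k=k_0$, (\ref{3.7}) and (\ref{3.5}) yield $1/f_{k_0}\ge(2C)^{-1}e^{2\sig r}$. This contradiction proves the claim.

By the claim and stationarity, the probability that $h_j$ vanishes on a given run of $4n2^{k_0}$ consecutive integers is at most $e^{-\sig r}$. Here $4n2^{k_0}\le4e^{(b+\nu)r}$, which is less than $[r^{-2}e^{ar}/3]$ for large $r$. Cover the integers of $[0,r^2e^{ar}]$ by $O(r^4)$ successive runs of the latter length. Each run in the statement contains one of them. Since $\sum_rr^4e^{-\sig r}<\infty$, the Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix $t,\gam$, $\del>0$ and $0<a'<\bar\ka a$. The following holds a.s.
\begin{itemize}
\item[(L)] For all large integers $r$ such that $p_{t,r}(\gam,\del)\ge e^{-a'r}$, every subinterval of $[0,re^{ar}]$ of length $e^{ar}/r$ contains an $s$ with $\rho(Y^s_{t,r},\gam)<4\del$.
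\end{itemize}
To see this, set
\begin{equation}\label{3.8}
\psi(\gam')=\min\big(1,\,(3-\rho(\gam',\gam)/\del)^+\big),\qquad\gam'\in K.
\end{equation}
Apply Lemma \ref{lem3.2} with $U_j=G_t(\xi_j)$, $m=r$ and $h_j=\psi(Y^j_{t,r})$. Here $h$ is $(r\del)^{-1}$-Lipschitz in each variable, $Eh_0\ge p_{t,r}(\gam,\del)$, and $h_j>0$ means that $\rho(Y^j_{t,r},\gam)<3\del$.

We may assume that (L) holds for all points of our dense subset and all rational parameters. Let $c>0$ and $S^+_t(\gam)\le\bar\ka/c$ (respectively, $S^-_t(\gam)\le\bar\ka/c$). Given a rational $\del>0$, choose rational $a,a'$ with
\[
0<4L\ln(ac)<\del,\qquad\bar\ka/c<a'<\bar\ka a,
\]
and choose $(t',\gam')$ as in (\ref{3.4}). The set $\cR$ of those $r$ for which $p_{t,r}(\gam,\del)\ge e^{-a'r}$ contains all large integers (respectively, infinitely many integers). Moreover, $p_{t',r}(\gam',2\del)\ge p_{t,r}(\gam,\del)$.

Let $\ve\to0$ in such a way that $r=[a^{-1}\ln(1/\ve)]\in\cR$. Then $e^{ar}\le1/\ve\le e^ae^{ar}$. So (L) provides $\tau\in[0,T]$ with $|\tau-t|\le1/r$ and $\rho(Y^{\tau/\ve}_{t',r},\gam')<8\del$. By (\ref{3.1}), (\ref{3.3}) and (\ref{3.4}),
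\[
\rho(V^\ve_{\tau,c},\gam)\le10\del+o(1).
\]
As $\del$ is arbitrary, $(t,\gam)\in\Li\cW^\ve_c$ (respectively, $(t,\gam)\in\Ls\cW^\ve_c$). Theorem \ref{thm2.1} is proved. \qed

\subsection{Proof of Corollaries \ref{cor2.2} and \ref{cor2.3}}\label{sub3.4}
Let $\ka=\infty$. By (\ref{2.6}), convergence for all $c$ is equivalent to $\Gam^-(a)=\Gam^+(a)$ for all $a>0$. This means that $S^-_t=S^+_t$ for all $t$, which is the LDP.

Assume the LDP and write $\Gam=\Gam^\pm$. By (\ref{3.2}) and Lemma \ref{lem3.1}, the function $H(\cW^\ve_c,\Gam(1/c))$ is $8L$-Lipschitz in $\ln c$. It tends to zero pointwise, so its supremum $\Delta_\ve$ over a compact subinterval of $(0,\infty)$ containing all $c_t$ also tends to zero. By Lemma \ref{lem3.1}, the supremum in (\ref{2.7}) is at most $(1+2L^2)\Delta_\ve$. This gives (\ref{2.7}) and one half of (\ref{2.8}).

For the other half let $t\in J$ and $\gam\in\Phi_t(1/c_t)$. For small $\ve$ take $t'$ with $|t'-t|\le\Delta_\ve$ and $[t'-\Delta_\ve,t'+\Delta_\ve]\subset J$. Take $\gam'\in\Phi_{t'}(1/c_t)$ within $2L^2\Delta_\ve$ of $\gam$. Some point $(\tau,V^\ve_{\tau,c_t})$ is within $\Delta_\ve$ of $(t',\gam')$, and then $\tau\in J$. By (\ref{3.2}) and uniform continuity, replacing $c_t$ by $c_\tau$ costs $o(1)$ uniformly in $t$ and $\gam$. Corollary \ref{cor2.2} follows.

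In Corollary \ref{cor2.3} each $I_t$ is convex and nonnegative, and $I_t(0)=0$ by the ergodic theorem. So on $[0,\infty)$ it is nondecreasing, and it is strictly increasing where it is positive and finite. By Jensen's inequality, the endpoints $\gam(1)$ of the curves in $\Phi_t(a)$ form the set $\{I_t\le a\}$. Lemma \ref{lem3.1} therefore gives, for $t'$ close to $t$,
\[
I_t(\be-2L^2|t-t'|)\le I_{t'}(\be)\le I_t(\be+2L^2|t-t'|).
\]
Since $I_t$ is continuous at $\be$, the function $c_t$ is continuous. The maximum of $\gam(1)$ over $\Phi_t(1/c_t)$ equals $\be$ for each $t$, and (\ref{2.8}) yields the assertion. \qed

\section{Continuous time case}\label{sec4}

Discreteness of time was used in Section \ref{sec3} only to derive (L) from Lemma \ref{lem3.2}. So for Theorem \ref{thm2.4} it suffices to prove (L). Fix $t,\gam,\del,a,a'$ as in that statement.

\subsection{Basic estimates}
On $(\hat\Om,Q)$ put $\sig_j=\sum_{0\le i<j}\vsig\circ\theta^i$ and
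\[
U_j=\Big(\int_0^{\vsig}G_t(\xi_v)dv,\ \vsig\Big)\circ\theta^j.
\]
This stationary sequence takes values in the compact convex set
\[
\cU=\{(g,s):|g|\le2Ls,\ D^{-1}\le s\le D\},
\]
and it satisfies the approximation hypothesis of Lemma \ref{lem3.2} with $C=2+L$.

Let $m=\lceil Dr\rceil$. To $((g_i,s_i))_{0\le i<m}\in\cU^m$ assign the piecewise linear function $f$ whose graph has the vertices $(\sum_{i<j}s_i,\sum_{i<j}g_i)$, $0\le j\le m$, and which is constant after the last one. It is $2L$-Lipschitz. Replacing one pair $(g_i,s_i)$ by $(g'_i,s'_i)$ moves each point of the graph by at most $|s_i-s'_i|$ horizontally and $|g_i-g'_i|$ vertically. So $f$ changes by at most $|g_i-g'_i|+2L|s_i-s'_i|$ in the uniform norm.

Let $\tilde Y_j\in K$ be the curve $u\mapsto f(ru)/r$ built from $U_j,\dots,U_{j+m-1}$. By (\ref{2.9}), $\tilde Y_j(\hat\om)$ agrees with $Y^{\sig_j}_{t,r}(\hat\om)$ at all its vertices in $[0,1]$, and consecutive vertices are at most $D/r$ apart. Hence these two curves are within $4LD/r$ of each other. By (\ref{2.9}) and (\ref{3.1}), so are $Y^s_{t,r}(\om)$ and $Y^s_{t,r}(\varphi(\om))$, for any $s$. Thus
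\begin{equation}\label{4.1}
\rho\big(\tilde Y_j(\hat\om),Y^{\sig_j(\hat\om)}_{t,r}(\om)\big)\le8LD/r\quad\mbox{if }\hat\om=\varphi(\om).
\end{equation}

\subsection{The lower bound}
Apply Lemma \ref{lem3.2} on $(\hat\Om,Q)$ to $h_j=\psi(\tilde Y_j)$, with $\psi$ from (\ref{3.8}). The Lipschitz condition has just been checked. If $8LD/r<\del$, then (\ref{4.1}) with $j=0$ and (\ref{2.10}) give
\[
E_Qh_0\ge Q\{\rho(\tilde Y_0,\gam)<2\del\}\ge D^{-1}p_{t,r}(\gam,\del).
\]
By (\ref{2.10}), the conclusion of the lemma holds at $\hat\om=\varphi(\om)$ for $P$-almost all $\om$.

Let $J\subset[0,re^{ar}]$ be an interval of length $e^{ar}/r$. The indices $j$ with $\sig_j(\hat\om)\in J$ are consecutive, they do not exceed $Dre^{ar}$, and there are at least $[e^{ar}/(Dr)]$ of them. So for all large $r$ with $p_{t,r}(\gam,\del)\ge e^{-a'r}$ and all such $J$, one of these indices satisfies $\rho(\tilde Y_j(\hat\om),\gam)<3\del$. By (\ref{4.1}), the time $s=\sig_j(\hat\om)$ is as required in (L). Theorem \ref{thm2.4} is proved. \qed

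\section{Optimality of the mixing conditions}\label{sec5}

In both constructions rare patterns have the same probabilities as in coin tossing, on the exponential scale, but they come in large clusters. Both processes are shift equivariant functions of i.i.d. sequences, and so they are stationary and ergodic. In this section intervals are intervals of integers, and $Y^s_r(u)=r^{-1}\int_s^{s+ru}\xi_vdv$.

\subsection{Proof of Theorem \ref{thm2.5}}

\subsubsection*{Construction}
Choose a sequence $(\gam_i,s_i)$, $i\ge1$, which is dense in the set $\{(\gam,s)\in K\times\bbR:S(\gam)<s\}$. For integers $1\le i\le h$ put $k=\min([h/s_i],h^2)$. Let $w_{i,h}$ be the word (possibly empty) with the $k$ letters
\[
k\big(\gam_i(j/k)-\gam_i((j-1)/k)\big)\in[-1,1],\qquad1\le j\le k.
\]
By Jensen's inequality, the sum of $I$ over these letters is at most $kS(\gam_i)\le h$.

Form the word $C_h$ by writing $w_{1,h},-w_{1,h},\dots,w_{h,h},-w_{h,h}$ in this order, with $h^3$ zeros before each of them and after the last one. Its length $|C_h|$ is at most $5h^4$. Put $g(h)=e^{h/\ka}$ if $\ka>0$, and $g(h)=e^{h^2}$ if $\ka=0$. The \emph{block of level $h$} consists of $\lceil g(h)/|C_h|\rceil$ consecutive copies of $C_h$. Its length $\ell_h$ lies between $g(h)$ and $g(h)+5h^4$. Its letters add up to zero, and its initial sums are at most $h^2$ in absolute value.

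Independently for all $h\ge1$ and $j\in\bbZ$, \emph{propose} the interval $[j,j+\ell_h)$ at level $h$ with probability $e^{-h}/\ell_h$. The expected number of proposed intervals of level $h$ which meet $[0,n]$ is
\begin{equation}\label{5.1}
e^{-h}(1+n/\ell_h).
\end{equation}
\emph{Accept} a proposed interval if it meets no other proposed interval of the same or a higher level (a hard core thinning of Mat\'ern type). The accepted intervals are disjoint. By (\ref{5.1}), a proposed interval of level $h$ is accepted with probability $1-O(e^{-h})$. On each accepted interval let $\xi$ spell the block of its level, and let $\xi_j=0$ elsewhere. Since blocks have zero sum, $E\xi_0=0$.

\subsubsection*{Mixing}
Let $A_n$ be the event that some proposed interval of length greater than $n/4$ meets $[0,n]$. By (\ref{5.1}), $P(A_n)\le5\sum_{h:\ell_h>n/4}e^{-h}$, which tends to zero and is $O(n^{-\ka})$.

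Outside $A_n$, all proposed intervals meeting $(-\infty,0]$, and all proposed intervals meeting those, lie in $(-\infty,n/2)$. So $(\xi_j)_{j\le0}$ coincides with the sequence built only from the proposals contained in $(-\infty,n/2)$. Similarly, $(\xi_j)_{j\ge n}$ coincides with the sequence built only from the proposals contained in $(n/2,\infty)$. These two sequences are independent, and hence $\al(n)\le3P(A_n)$.

\subsubsection*{A deterministic bound}
Let $h^*(J)$ be the largest level of a proposed interval meeting $J$, or zero if there is none. For all integers $j$ and $r\ge1$,
\begin{equation}\label{5.2}
\rho\big(Y^j_r,\Phi(h^*(J)/r)\big)\le2r^{-1/3},\quad\mbox{where }J=[j,j+r).
\end{equation}
Indeed, suppose first that $J$ meets one of the words $\pm w_{i,h}$ in an accepted block with $h^3\ge r$. Then all letters of $J$ outside this word are zeros. Since $I$ is even and $I(0)=0$, we get $S(Y^j_r)=r^{-1}\sum_{l\in J}I(\xi_l)\le h/r$.

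Otherwise only blocks with $h^3<r$ contribute nonzero letters to $J$. An initial segment of $J$ contains at most two incomplete blocks, and so its sum is at most $2r^{2/3}$ in absolute value. Thus $Y^j_r$ is within $2r^{-1/3}$ of the zero curve, and (\ref{5.2}) holds in this case too.

\subsubsection*{Large deviations}
By (\ref{5.1}), $P\{h^*([0,r))>ar\}=O(re^{-ar})$. If $S(\gam)>a>0$, then $\gam$ is at a positive distance from $\Phi(a)$, and (\ref{5.2}) gives $S^-_t(\gam)\ge a$. Hence $S^-_t\ge S$.

Conversely, fix $i$ and let $h=\lceil s_ir\rceil$. For large $r$ the word $w_{i,h}$ has length $r+O(1)$, and it is repeated $\ell_h/|C_h|$ times in the block of level $h$. The probability that one of these copies in an accepted block starts at $0$ is therefore at least
\[
\frac12\cdot\frac{e^{-h}}{\ell_h}\cdot\frac{\ell_h}{|C_h|}\ge\frac{e^{-h}}{10h^4}=e^{-s_ir-o(r)}.
\]
On this event $\rho(Y^0_r,\gam_i)=O(1/r)$. If $S(\gam)<\infty$, then $(\gam_i,s_i)$ can be taken arbitrarily close to $(\gam,S(\gam))$. Hence $S^+_t\le S$, and $\xi$ has the large deviations of coin tossing.

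\subsubsection*{The limit set}
Let $a>\bar\ka$. By (\ref{5.1}),
\[
P\{h^*([0,n])>a\ln n\}\le\sum_{h>a\ln n}e^{-h}\big(1+n/g(h)\big)=O(n^{-\sig})
\]
for some $\sig>0$; for $\ka>0$ we use here that $1+1/\ka=1/\bar\ka$. The Borel--Cantelli lemma along $n=2^k$ and monotonicity show that a.s.
\[
\limsup_{n\to\infty}h^*([0,n])/\ln n\le\bar\ka.
\]
By (\ref{5.2}) and (\ref{3.1}) it follows that $\Ls\cW^\ve_c\subset[0,T]\times\Phi(a/c)$ for all $c>0$ and $a>\bar\ka$, and hence also for $a=\bar\ka$. If $\ka=0$, this finishes the proof, because $\Phi(0)=\{0\}$. If $\ka>0$, then the exponent (\ref{2.5}) of our process is at least $\ka$, and Theorem \ref{thm2.1} gives $\Li\cW^\ve_c\supset[0,T]\times\Phi(\bar\ka/c)$. \qed

\subsection{Proof of Theorem \ref{thm2.6}}
Corollary \ref{cor2.2} shows that (i) implies (ii). Suppose that (i) fails. Then there is an integer $N\ge8$ such that $\fra(n)\ge n^{-(N-7)/5}$ for infinitely many $n$. Taking $R=[(n/6)^{1/4}]$, we see that
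\begin{equation}\label{5.3}
\fra(6R^4)\ge R^{7-N}\quad\mbox{for infinitely many integers }R.
\end{equation}
Between these scales $\fra$ may be arbitrarily small, so the previous construction is not available. Instead we start from a sequence $\eta=(\eta_j)_{j\in\bbZ}$ of independent symmetric signs and rearrange it, very rarely, at the scales (\ref{5.3}).

\subsubsection*{One rearrangement}
Fix a large $R$ and put $\ell=\lceil N\ln R/I(1/2)\rceil$. Call a word of signs \emph{high} if some $\ell$ consecutive letters in it have sum at least $\ell/2$. By Chernoff's bound, a uniformly distributed word of length $\ell$ is high with probability at most $R^{-N}$.

Call a word of length $m$ and sum $s$ \emph{regular} if $R\le m\le R^2$ and $|s|\le m^{2/3}$. In a uniformly distributed word with such $m$ and $s$, any $\ell$ prescribed letters at prescribed places have probability $2^{-\ell}(1+O(R^{-1/3}))^\ell$. For large $R$ this lies between $2^{-\ell-1}$ and $2^{-\ell+1}$. So the proportion $\pi(m,s)$ of high words among these words satisfies
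\begin{equation}\label{5.4}
2^{-\ell-1}\le\pi(m,s)\le2R^{2-N}\le1/2.
\end{equation}

Attach to each site $j\in\bbZ$ the following auxiliary variables, all independent of each other and of $\eta$: a \emph{marker}, present with probability $1/R$; a \emph{seed}, present with probability $q=16R^{-N-2}$; a fair bit $z_j$; and two variables $u_j,u'_j$ uniform on $[0,1]$.

A marker with no other marker at the preceding $R-1$ sites is a \emph{cut}. Consecutive cuts $i<i'$ determine a \emph{cell} $[i,i')$, whose length is at least $R$. This cell is \emph{eligible} if $z_i=1$, $z_{i'}=0$ and there is a seed in $(i-R^4,i]$. Adjacent cells are never both eligible. Given the cuts, each cell is eligible with probability
\[
\pi_0=\tfrac14\big(1-(1-q)^{R^4}\big)\ge qR^4/8=2R^{2-N}.
\]

For $w\in\{\pm1\}^\bbZ$ we define $\Psi w$ cell by cell. If the word of $w$ on $[i,i')$ is not regular, it is kept. If it is regular, with length $m$ and sum $s$, we give the cell \emph{type} 1 when it is eligible and $u_i<\pi(m,s)/\pi_0$, and type 0 otherwise. We require a high word in a cell of type 1, and a word which is not high in a cell of type 0. A word meeting this requirement is kept. Any other word is replaced, using $u'_i$, by a uniformly chosen word of length $m$ and sum $s$ which meets it.

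\begin{lemma}\label{lem5.1}
For large $R$ the map $\Psi$ has the following properties.
\begin{itemize}
\item[(a)] $(\Psi w)_j$ depends only on $w$ and the auxiliary variables within distance $2R^4$ of $j$. The sums of $w$ and $\Psi w$ over any finite interval differ by at most $4R^2$.
\item[(b)] $P\{(\Psi\eta)_j\ne\eta_j\}\le4R^{2-N}$.
\item[(c)] For any interval $J$ of $r$ sites and any word $v$ of length $r$,
\[
(1-1/R)^r\le2^rP\{\Psi\eta|_J=v\}\le4\cdot2^{3(\ell+1)r/R}.
\]
\item[(d)] The word of $\Psi\eta$ on $[0,R^{N+1/2}]$ is high with probability $O(\ell R^{-1/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Only cells of length at most $R^2$ are changed, and their sums are preserved. Together with the definition of eligibility this gives (a).

Condition on the cuts and on the sums of $\eta$ over all cells. A regular cell carries a high word of $\eta$ with probability $\pi(m,s)$, and it has type 1 with the same probability. If neither happens, it is not changed. This gives (b).

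Given also the types, the words of $\Psi\eta$ in different cells are independent. Each is uniform among the words with the given sum and, in a regular cell, with the property required by the type. The same description applies to $\eta$, with the types replaced by independent Bernoulli variables with means $\pi(m,s)$. So on a union of $k$ adjacent cells the density of the law of $\Psi\eta$ with respect to that of $\eta$ is the ratio of the two laws of the vector of types.

For $k=1$ this ratio is 1. For $k=2$ it is at most 4, since the marginals agree, $\pi(m,s)\le1/2$, and the vector $(1,1)$ does not occur for $\Psi\eta$. For any $k$ it is at most $2^{(\ell+1)k}$, by (\ref{5.4}). These bounds persist if we condition on the cuts only. If $J$ meets $k\ge3$ cells, then $r\ge(k-2)R\ge kR/3$. With probability $(1-1/R)^r$ the interval $J$ has no marker, and then it lies in one cell. This proves (c).

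In (d) there are three possibilities for a high window of length $\ell$. First, it may meet two cells. By the bound for $k=2$, at a given place this has probability at most $(\ell/R)\cdot4R^{-N}$, which makes $O(\ell R^{-1/2})$ in total.

Secondly, it may lie in a cell which is not regular. At a given place this has probability $O(\exp(-R^{1/4}))$. For the sum of the cell this follows from Hoeffding's inequality. For its length, note that disjoint intervals of $2R$ sites independently have, with probability at least $1/8$, a marker in the second half and none in the first, and this produces a cut.

Thirdly, the window may lie in a cell of type 1. This requires a seed in $[-2R^4,R^{N+1/2}]$, which has probability $O(R^{-3/2})$. Adding the three estimates gives (d).
\end{proof}

\subsubsection*{Construction}
Choose $R_k$, $k\ge1$, satisfying the inequality in (\ref{5.3}), with $R_1\ge120$ large and $R_{k+1}\ge\exp(R_k^7)$. Let $\ell_k$ and $\Psi_k$ correspond to $R_k$, with independent auxiliary variables for different $k$. By (a), the map $\Psi_1\cdots\Psi_k$ has range of dependence at most $\Lambda_k=\sum_{i\le k}2R_i^4\le3R_k^4$. Put $\Lambda_0=0$.

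For a finite interval $J$ and $k\ge0$, let $E_k(J)$ be the event that, for every $i>k$, the sequences $\Psi_i\eta$ and $\eta$ agree within distance $2R_i^4$ of $J$. By (b),
\begin{equation}\label{5.5}
1-P(E_k(J))\le\sum_{i>k}(|J|+4R_i^4)\,4R_i^{2-N}\le40|J|R_{k+1}^{6-N}.
\end{equation}
On $E_k(J)$, downward induction in $i$, using (a) and $2R_{i+1}^4\ge4R_i^4$, shows that
\begin{equation}\label{5.6}
\Psi_i\cdots\Psi_l\eta=\eta\ \mbox{ within distance $2R_i^4$ of $J$, for all }k<i\le l.
\end{equation}
Hence $\Psi_1\cdots\Psi_l\eta=\Psi_1\cdots\Psi_k\eta$ on $J$ for all $l\ge k$. By (\ref{5.5}), the coordinatewise limit
\[
\xi=\lim_{l\to\infty}\Psi_1\cdots\Psi_l\eta
\]
exists a.s. Moreover, by (a), on $E_k(J)$ with $k\ge2$ we have
\begin{equation}\label{5.7}
\Big|\sum_{j\in J'}\big(\xi_j-(\Psi_k\eta)_j\big)\Big|\le8R_{k-1}^2\quad\mbox{for all intervals }J'\subset J.
\end{equation}

\subsubsection*{Mixing}
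Given $n\ge1$, let $j_0=[n/2]$, and let $k\ge0$ be the largest index with $\Lambda_k<n/2$. Then $n\le6R_{k+1}^4$. Construct $\xi'$ in the same way as $\xi$, after resampling all signs and auxiliary variables at the sites $j>j_0$. Construct $\xi''$ after resampling instead those at the sites $j\le j_0$. Then $\xi'$ and $\xi''$ are independent, and each has the law of $\xi$.

Suppose that $E_k(\{j_0\})$ occurs for all three collections of variables. We claim that for $k<i\le l$ the sequence $\Psi_i\cdots\Psi_l\eta$ and its primed version agree on $(-\infty,j_0]$. Within distance $2R_i^4$ of $j_0$ this follows from (\ref{5.6}). At the other sites it follows from (a), by downward induction in $i$.

Since $\Lambda_k<n/2$, the case $i=k+1$ shows that $\xi=\xi'$ on $(-\infty,0]$. In the same way $\xi=\xi''$ on $[n,\infty)$. By (\ref{5.5}) and (\ref{5.3}),
\[
\al(n)\le120R_{k+1}^{6-N}\le R_{k+1}^{7-N}\le\fra(6R_{k+1}^4)\le\fra(n).
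\]

\subsubsection*{Large deviations}
For large $r$ define $k$ by $R_{k-1}^3\le r<R_k^3$, and take $J=[0,r)$. By (\ref{5.5}) and (\ref{5.7}), outside an event of probability at most $40re^{-r^2}$, the curve $Y^0_r$ is within $8r^{-1/3}$ of the analogous curve built from $\Psi_k\eta$. Since $k\to\infty$ as $r\to\infty$, property (c) shows that $\Psi_k\eta$ gives each word of length $r$ the probability $2^{-r}e^{o(r)}$, uniformly in the word.

For independent signs the LDP with the rate functional $S$ is Mogulskii's theorem \cite[Theorem 5.1.2]{DZ}. Therefore $Y^0_r$ satisfies the same LDP. In particular $Y^0_r(1)\to0$ in probability, so $E\xi_0=0$, and $\xi$ has the large deviations of coin tossing.

\subsubsection*{Failure of the law}
Take $J_k=[0,R_k^{N+1/2}]$. By (d), (\ref{5.5}) and the Borel--Cantelli lemma, a.s. for all large $k$ the event $E_k(J_k)$ occurs and the word of $\Psi_k\eta$ on $J_k$ is not high. Since $R_{k-1}^2=o(\ell_k)$, (\ref{5.7}) shows that all averages of $\xi$ over $\ell_k$ consecutive sites of $J_k$ are at most $1/2+o(1)$.

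Choose $\be>1/2$ with $I(\be)<(1+\frac1{2N})I(1/2)$, and put $c=1/I(\be)$ and $\ve_k=e^{-\ell_k/c}$. Then $T/\ve_k+\ell_k=o(R_k^{N+1/2})$, and therefore
\[
\limsup_{k\to\infty}\sup_{0\le t\le T}V^{\ve_k}_{t,c}(1)\le1/2<\be\quad\mbox{a.s.}
\]
Thus (\ref{1.1}) fails. So does (ii), because $\Phi(1/c)$ contains the line $u\mapsto\be u$. \qed

\section{Appendix}\label{sec6}
\subsection{Applications}
The Appendix of \cite{Ki1} discusses (\ref{2.2}) and exponential mixing for Markov chains with a two-sided Doeblin condition and for nondegenerate diffusions on compact manifolds. It also treats, with Gibbs measures, mixing subshifts of finite type, expanding maps, and Axiom A diffeomorphisms and flows. Whenever the hypotheses of \cite{Ki1} hold we have $\ka=\infty$, so the full law (\ref{2.8}) applies to all these examples. In continuous time \cite{Ki1} states the approximation conditions for the measure $P\circ\varphi^{-1}$ rather than for $Q$. These two measures have bounded densities with respect to each other there, so this changes $\zeta(n)$ only by a bounded factor.

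We also have $\ka=\infty$, for every Borel $B$ satisfying (\ref{2.1}), if the sequence $\xi$ is $\phi$- or $\rho$-mixing with respect to its own $\sig$-algebras, however slowly. This includes stationary Gaussian sequences with a continuous positive spectral density (see \cite{Bra}). For all such fast motions Theorem \ref{thm2.1} identifies both limit sets. This is useful because even exponential mixing does not by itself guarantee large deviations principles (see \cite{BD}).

\end{document}
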